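\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\newtheorem{notat}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Gaussian Optimality without Convexity: a Forward-Reverse Brascamp-Lieb Inequality for Plurisubharmonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Gaussian optimality in the forward-reverse Brascamp-Lieb inequality on complex spaces, for an arbitrary Hermitian kernel and possibly degenerate Gaussian reference measures, when the functions are circled and their negative logarithms are plurisubharmonic. The known theorem for such data requires log-concavity, and its proof by the doubling trick does not apply to the larger class. We instead represent each density through a complex Monge-Amp\`ere equation, show that the solution inherits the bounds on the complex Hessian, and compare the solutions at a single point. Plurisubharmonicity can be imposed on some of the functions and dropped for the others. Consequences include the inverse Brascamp-Lieb inequality for this class, and the inequality $\gamma(K)\gamma(L)\le\gamma(K\cap L)\gamma(K+L)$ for all balanced pseudoconvex domains, together with its counterpart for volume.
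\end{abstract}

\section{Introduction}
The best constants in the Brascamp-Lieb inequality \cite{BL,Lieb} and in its reverse \cite{Barthe} can be computed by testing Gaussian functions. Liu, Courtade, Cuff and Verd\'u \cite{LCCV} placed both in a single forward-reverse inequality, whose Euclidean theory was completed in \cite{CL}. Once a Gaussian kernel of indefinite signature is allowed, Gaussian optimality can fail \cite{BW}. Nakamura and Tsuji \cite{NT1,NT2} found that it is restored for even, and then for centered, log-concave functions. E.~Milman \cite{Milman} showed that this principle contains Royen's Gaussian correlation inequality \cite{Royen}. Its forward-reverse form is the following theorem of Milman, Nakamura and Tsuji. We write $\gamma_\Sigma$ for the centered Gaussian measure with covariance $\Sigma$, and $\gamma_\Sigma(f):=\int f\dd\gamma_\Sigma$.

\begin{thm}[\cite{MNT}]\label{t_mnt}
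Let $E=\bigoplus_{i=1}^l E_i$ and $W_1,\dots,W_m$ be Euclidean spaces, $L_j\colon E\to W_j$ surjective linear maps, $b_i,c_j>0$, and $Q$ a quadratic form on $E$. Let $\Sigma_i\succ0$ and $\Gamma_j\succeq0$. Suppose that $\phi_i,\eta_j$ are convex, that each measure $e^{-\phi_i}\gamma_{\Sigma_i}$ is centered, and that
\begin{align}
\sum_{j=1}^m c_j\eta_j(L_jz)\le Q(z)+\sum_{i=1}^l b_i\phi_i(z_i),\quad\forall z\in E.\label{e_hyp}
\end{align}
Then
\begin{align}
\prod_{i=1}^l\gamma_{\Sigma_i}(e^{-\phi_i})^{b_i}\le D\prod_{j=1}^m\gamma_{\Gamma_j}(e^{-\eta_j})^{c_j}\label{e_conc}
\end{align}
for every $D$ such that \eqref{e_hyp} implies \eqref{e_conc} when all $\phi_i,\eta_j$ are positive semidefinite quadratic forms.
\end{thm}

It is useful to recall what the different proofs in this area need:
\begin{itemize}
\item \cite{Barthe,BW} Monotone transport applies to arbitrary functions, but only under conditions on the signature of the kernel.
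\item \cite{Lieb,LCCV,NT1,MNT} The doubling trick needs a class of functions that is stable under conditioning, $f\mapsto f(x+\cdot)f(x-\cdot)$, and under convolution. For log-concave functions the latter is Pr\'ekopa's theorem.
\item \cite{Royen} Royen's argument describes a symmetric convex set as an intersection of slabs.
\end{itemize}

In this paper we show that on complex spaces convexity can be replaced by plurisubharmonicity. Call a function \emph{circled} if $\phi(e^{it}z)=\phi(z)$ for all real $t$. Convex functions are plurisubharmonic (psh), and the circled psh class is much larger than the circled convex class. It contains $\log|P|$ for every homogeneous holomorphic polynomial $P$, and the logarithm of the spectral radius of a matrix. From now on all spaces and linear maps are complex, and all Gaussian measures are circularly symmetric.

\begin{thm}\label{t_gauss}
Let the data be as in Theorem~\ref{t_mnt}, on complex spaces and with $Q$ Hermitian. If $\phi_i,\eta_j$ are circled psh functions satisfying \eqref{e_hyp}, then \eqref{e_conc} holds for every $D$ such that \eqref{e_hyp} implies \eqref{e_conc} for positive semidefinite Hermitian forms.

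Moreover, any function whose reference covariance is invertible may be taken to be merely circled and upper semicontinuous, provided that the corresponding form is allowed to be indefinite, subject to integrability.
\end{thm}

The doubling trick is not available here. The conditioned function $y\mapsto\phi(x+y)+\phi(x-y)$ is even and psh but not circled, and the theorem is false for even psh functions (Remark~\ref{r_even}). Convolution is also a problem, since Berndtsson's complex Pr\'ekopa theorem \cite{Bern} requires invariance in the variable of integration alone.

A domain $K\subseteq\C^n$ is \emph{balanced} if $\zeta K\subseteq K$ for $|\zeta|\le1$. Let $\gamma$ be the measure with density $\pi^{-n}e^{-|z|^2}$, and let $|K|$ denote volume. Our main geometric application is the following.

\begin{thm}\label{t_rs}
For all balanced pseudoconvex domains $K,L\subseteq\C^n$,
\begin{align}
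\gamma(K)\gamma(L)&\le\gamma(K\cap L)\,\gamma(K+L),\label{e_rs}\\
|K|\,|L|&\le|K\cap L|\,|K+L|.\label{e_rsl}
\end{align}
\end{thm}

For symmetric convex sets, \eqref{e_rs} was conjectured by Tehranchi \cite{Teh} and proved in \cite{MNT}, while \eqref{e_rsl} goes back to Rogers and Shephard. Note that $K+L$ is the actual Minkowski sum, which is not assumed to be pseudoconvex. The closest earlier result in the psh setting known to us is due to Barthe and Cordero-Erausquin \cite{BC}. They proved that two psh functions, one of them circled, are positively correlated under $\gamma$. That result concerns the functions $\phi$ themselves, rather than $e^{-\phi}$ or sets.

Our proof associates to a circled density $p$ on $\C^n$ a circled psh potential $\psi$ with
\begin{align}
p=\pi^{-n}e^{-\cE\psi}\det\psi'',\label{e_rep}
\end{align}
where $\psi''$ is the complex Hessian and $\cE\psi=\sum_kz_k\,\partial\psi/\partial z_k$. When $p$ is Gaussian, $\psi''$ is its inverse covariance. In general $\psi''(z)$ acts as an inverse covariance that depends on the point, and the Gaussian inequality is applied at one well-chosen point.

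Several of the ingredients are borrowed. The pointwise use of a determinant inequality follows Barthe \cite{Barthe}. Equation \eqref{e_rep} is of the K\"ahler-Ricci soliton type. On compact manifolds it was studied by Zhu \cite{Zhu}, and by Berman and Witt Nystr\"om \cite{BWN}, who view it as a complex form of optimal transport. Its total mass is fixed by the Duistermaat-Heckman formula \cite{DH}. Our bounds on $\psi''$ are analogues of those of Caffarelli \cite{Caf} and Klartag \cite{Kla} in the real case. We obtain them from a minimum principle in the manner of Kiselman and Loeb \cite{Kis,Loeb}, applied to a control problem of the kind introduced by Gaveau \cite{Gav}.

The paper is arranged as follows. Section~\ref{s_form} formulates the general inequality, Section~\ref{s_ma} gives the representation \eqref{e_rep}, and Section~\ref{s_opt} proves Gaussian optimality. Theorems~\ref{t_gauss} and~\ref{t_rs} are derived in Section~\ref{s_cons}. The appendices contain the construction of the potentials and an approximation argument.

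\section{Formulation of the Forward-Reverse Inequality}\label{s_form}
\begin{notat}
Let $W$ be a finite dimensional Hermitian space and $F\subseteq W$ a subspace of dimension $n\ge1$.
\begin{itemize}
\item A Hermitian operator $A$ is identified with the form $A(z)=z^*Az$, and $\det_FA$ is the determinant of the restriction of this form to $F$.
\item The complex Hessian $\psi''$ is defined by $v^*\psi''(z)v=\partial_\zeta\partial_{\bar\zeta}\psi(z+\zeta v)|_{\zeta=0}$. Thus $A''=A$.
\item $\cE\psi(z):=\frac12\frac{{\rm d}}{{\rm d}t}\psi(tz)|_{t=1}$. For circled $\psi$ this equals $\sum_kz_k\,\partial\psi/\partial z_k$. Thus $\cE A=A$.
\item $Z_F(\phi):=\pi^{-n}\int_Fe^{-\phi}$, and $Z:=Z_W$. Thus $Z_F(A)=1/\det_FA$ if $A$ is positive definite on $F$.
\end{itemize}
\end{notat}

\begin{defn}
A circled upper semicontinuous function $\phi\colon W\to[-\infty,\infty)$ is said to be of \emph{free type}. It is of \emph{type $A$}, where $A\succeq0$, if in addition $\phi-A$ is psh.
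\end{defn}

Consider the following data:
\begin{itemize}
\item integers $l\ge1$, $m\ge0$, positive numbers $(b_i)_{i=1}^l$, $(c_j)_{j=1}^m$, and a Hermitian form $Q$ on $E=\bigoplus_iE_i$;
\item surjective linear maps $L_j\colon E\to W_j$ and nonzero subspaces $F_j\subseteq W_j$;
\item for each $i$ a type, which is either free or a form $A_i\succeq0$ on $E_i$;
\item for each $j$ a type, which is either free, in which case $F_j=W_j$, or a form $B_j\succeq0$ on $W_j$.
\end{itemize}
Define the Gaussian constant
\begin{align}
D_{\rm G}:=\sup\left\{\frac{\prod_j(\det_{F_j}K_j)^{c_j}}{\prod_i(\det H_i)^{b_i}}\colon\ \sum_jc_jL_j^*K_jL_j\preceq Q+\bigoplus_ib_iH_i\right\},\label{e_DG}
\end{align}
where $H_i,K_j$ range over positive definite forms of the prescribed types. That is, $H_i\succeq A_i$ and $K_j\succeq B_j$ whenever the type is not free.

\begin{thm}\label{t_main}
If $\phi_i,\eta_j$ are of the prescribed types and satisfy \eqref{e_hyp}, then
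\begin{align}
\prod_{i=1}^lZ(\phi_i)^{b_i}\le D_{\rm G}\prod_{j=1}^mZ_{F_j}(\eta_j)^{c_j}.\label{e_main}
\end{align}
\end{thm}

The constant is optimal, because the forms in \eqref{e_DG} are themselves admissible functions.

\begin{rem}
The function $\eta_j$ is integrated only over $F_j$, but it is required to be psh on all of $W_j$. This is what makes intersections of sets accessible, as in \cite{MNT}.
\end{rem}

\begin{rem}\label{r_even}
``Circled'' cannot be replaced by ``even''. Theorem~\ref{t_gauss} gives $\gamma(e^{-\phi_1})\gamma(e^{-\phi_2})\le\gamma(e^{-\phi_1-\phi_2})$ for circled psh functions (see Section~\ref{s_rs}). For the even harmonic functions $\phi_1=-\phi_2=t\,{\rm Re}\,z^2$ on $\C$, with $0<t<1$, the left side is $(1-t^2)^{-1}$ and the right side is $1$.
\end{rem}

\section{A Monge-Amp\`ere Representation of Circled Densities}\label{s_ma}
\begin{defn}
For $0\prec A\preceq\beta I$, let $\cC(A,\beta)$ be the set of continuous circled functions $\psi$ on $W$ such that $\psi-A$ and $\beta|\cdot|^2-\psi$ are psh.
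\end{defn}

\begin{lem}\label{l_basic}
Let $\psi\in\cC(A,\beta)$.
\begin{enumerate}
\item If $V$ is a square integrable random vector whose law is invariant under multiplication by $e^{it}$, then
\begin{align}
\EE[A(V)]\le\EE[\psi(z+V)]-\psi(z)\le\beta\,\EE|V|^2.\label{e_mean}
\end{align}
In particular, $A(z)\le\psi(z)-\psi(0)\le\beta|z|^2$.
\item $\psi\in W^{2,p}_{\rm loc}$ for all $p<\infty$. It is $C^1$, with $|\nabla\psi(z)|\le C(1+|z|)$. At almost every point it has a second order Taylor expansion, with $A\preceq\psi''\preceq\beta I$. The members of $\cC(A,\beta)$ that vanish at $0$ form a compact set for locally uniform convergence.
\item $\cE\psi(z)\ge A(z)$, and $\cE\psi(z)\ge[\psi(z)-\psi(\sqrt s\,z)]/\log(1/s)$ for $0<s<1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1) is the sub-mean value inequality on complex lines. The distributional Laplacian of $\psi$ is bounded, so 2) follows from 1), the interior estimates for Poisson's equation \cite{GT}, and the almost everywhere differentiability theorem of \cite{CZ}. For 3), if $v$ is circled and psh then $t\mapsto v(e^{t/2}z)$ is convex and nondecreasing. Apply this to $\psi-A$ and to $\psi$.
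\end{proof}

The next identity is an instance of the Duistermaat-Heckman formula. We include the short proof.

\begin{lem}\label{l_dh}
Every $\psi\in\cC(A,\beta)$ on $\C^n$ satisfies
\begin{align}
\int_{\C^n}e^{-\cE\psi}\det\psi''=\pi^n.\label{e_dh}
\end{align}
\end{lem}
\begin{proof}
First let $\psi$ be smooth. Put $v:=\psi-|\cdot|^2$ and $u:=|\cdot|^2+tv$ for $t\in[0,1]$. Let $U^{k\bar r}$ be the cofactors of the matrix $(u_{k\bar r})$, where subscripts denote complex derivatives. We have
\begin{align}
\sum_r\partial_{\bar r}U^{k\bar r}=0,\qquad\sum_rU^{k\bar r}\partial_{\bar r}\cE u=\sum_{r,s}U^{k\bar r}z_su_{s\bar r}=z_k\det u''.
\end{align}
Therefore
\begin{align}
\partial_t\left(e^{-\cE u}\det u''\right)&=e^{-\cE u}\Big(\sum_{k,r}U^{k\bar r}v_{k\bar r}-\cE v\,\det u''\Big)\\
&=\sum_{k,r}\partial_{\bar r}\left(e^{-\cE u}U^{k\bar r}v_k\right).
\end{align}
By Lemma~\ref{l_basic}, this vector field and its divergence have Gaussian decay. Hence the integral does not depend on $t$, and at $t=0$ it equals $\pi^n$.

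In general, convolve $\psi$ with radial mollifiers. This preserves $\cC(A,\beta)$, and the integrands converge almost everywhere while bounded by $\beta^ne^{-A}$.
\end{proof}

\begin{defn}
A smooth circled function $\phi$ is \emph{regular} if there is a Hermitian form $q\succ0$ such that $\phi-q$ is constant outside a compact set.
\end{defn}

\begin{prop}\label{p_ma}
Let $\phi$ be regular on $W$, with associated form $q$, and let $\phi''\preceq\beta I$. Let $F\subseteq W$ be a nonzero subspace. Consider the equation
\begin{align}
\log{\det}_F\,\psi''=\cE\psi-\phi+\lambda\label{e_ma}
\end{align}
and the bounds
\begin{align}
\psi(0)=0,\qquad\tfrac12q-C_\phi\le\psi\le\beta|\cdot|^2.\label{e_growth}
\end{align}
There is a constant $C_\phi$, depending only on $\phi$ and $F$, for which the following hold.
\begin{enumerate}
\item If $\phi$ is of type $A$ with $0\prec A\preceq q/2$, then some $\psi\in\cC(A,\beta)$ satisfies \eqref{e_growth}, and satisfies \eqref{e_ma} almost everywhere on $W$ with $\lambda=-\log Z_F(\phi)$.
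\item If $F=W$, then for all $R,\delta>0$ there are $\alpha>0$, $\psi\in\cC(\alpha I,\beta)$ and $\lambda$ with $|\lambda+\log Z(\phi)|\le\delta$, such that \eqref{e_growth} holds and \eqref{e_ma} holds almost everywhere on $\{|z|\le R\}$.
\end{enumerate}
\end{prop}

The proof is given in Appendix~\ref{a_exist}. The essential point of Part 1) is that the bound $\phi''\succeq A$ passes to $\psi$ on the whole of $W$, even though the determinant sees only the directions in $F$.

\section{Gaussian Optimality in the Forward-Reverse Inequality}\label{s_opt}
We use the maximum principle of Bony \cite{Bony,Lions} in the following form. Let $u\in W^{2,p}_{\rm loc}(\mathbb R^N)$, $p>N$, have a local minimum at $x^\star$. Then outside any given null set there are points $x_k\to x^\star$ at which $u$ is twice differentiable and $\nabla^2u(x_k)\succeq-o(1)I$.

\begin{proof}[Proof of Theorem~\ref{t_main}]
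We may assume that $D_{\rm G}<\infty$. Appendix~\ref{a_reg} shows that it suffices to treat the following situation:
\begin{itemize}
\item all $\phi_i$ and $\eta_j$ are regular, with associated forms $q_i$ and $q^j$, and $\eta_j''\preceq\beta_jI$;
\item $0\prec A_i\preceq q_i/2$ and $0\prec B_j\preceq q^j/2$ for the types that are not free;
\item the following form is positive definite:
\begin{align}
Q+\tfrac12\bigoplus_ib_iq_i-\sum_jc_j\beta_jL_j^*L_j.\label{e_coer}
\end{align}
\end{itemize}
Apply Proposition~\ref{p_ma} to each function, using Part 2) with parameters $R,\delta$ for those of free type. Call the solutions $(\psi_i,\lambda_i)$ for $\phi_i$ and $(\chi_j,\lambda^j)$ for $\eta_j$. Define
\begin{align}
u(z):=Q(z)+\sum_ib_i\psi_i(z_i)-\sum_jc_j\chi_j(L_jz).
\end{align}
By \eqref{e_growth} and \eqref{e_coer}, we have $u(0)=0$ and $u\ge c|z|^2-C$, where $c>0$ and $C$ do not depend on $R$ or $\delta$. So $u$ attains its minimum at a point $z^\star$ of a ball that does not depend on these parameters. Take $R$ so large that $|z_i|\le R$ and $|L_jz|\le R$ in a neighborhood of that ball.

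Since the maps $z\mapsto z_i$ and $L_j$ are surjective, $u\in W^{2,p}_{\rm loc}$ for every $p$. For the same reason, at almost every $z$ near $z^\star$ all the potentials are twice differentiable and satisfy their equations. Choose such points $z\to z^\star$ by Bony's principle, and put $H_i:=\psi_i''(z_i)$ and $K_j:=\chi_j''(L_jz)$. These forms are positive definite and of the prescribed types, and $u''(z)\succeq-o(1)I$ reads
\begin{align}
\sum_jc_jL_j^*K_jL_j\preceq Q+\bigoplus_ib_i\big(H_i+o(1)I\big).\label{e_feas}
\end{align}
Therefore
\begin{align}
\log D_{\rm G}+o(1)&\ge\sum_jc_j\log{\det}_{F_j}K_j-\sum_ib_i\log\det H_i\label{e_s1}\\
&=\Big[Q(z)+\sum_ib_i\phi_i(z_i)-\sum_jc_j\eta_j(L_jz)\Big]-\cE u(z)+\sum_jc_j\lambda^j-\sum_ib_i\lambda_i\label{e_s2}\\
&\ge\sum_jc_j\lambda^j-\sum_ib_i\lambda_i-o(1),\label{e_s3}
\end{align}
where
\begin{itemize}
\item \eqref{e_s1} uses \eqref{e_feas}, the definition \eqref{e_DG}, and the fact that the $H_i$ stay bounded below by a positive multiple of $I$ as $z\to z^\star$;
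\item \eqref{e_s2} uses the equations \eqref{e_ma} and $\cE Q=Q$;
\item \eqref{e_s3} uses the hypothesis \eqref{e_hyp}, together with $u\in C^1$ and $\nabla u(z^\star)=0$.
\end{itemize}
Each $\lambda_i$ is within $\delta$ of $-\log Z(\phi_i)$, and each $\lambda^j$ is within $\delta$ of $-\log Z_{F_j}(\eta_j)$. Letting $\delta\to0$ gives \eqref{e_main}.
\end{proof}

\section{Consequences of Gaussian Optimality}\label{s_cons}
\subsection{Gaussian Reference Measures}
\begin{proof}[Proof of Theorem~\ref{t_gauss}]
Let $A_i:=\Sigma_i^{-1}$, let $F_j$ be the range of $\Gamma_j$, and let $B_j$ be the pseudoinverse of $\Gamma_j$. Suppose first that no $\Gamma_j$ vanishes. Then
\begin{align}
\gamma_{\Sigma_i}(e^{-\phi_i})=\frac{Z(\phi_i+A_i)}{Z(A_i)},\qquad\gamma_{\Gamma_j}(e^{-\eta_j})=\frac{Z_{F_j}(\eta_j+B_j)}{Z_{F_j}(B_j)}.
\end{align}
The functions $\phi_i+A_i$ and $\eta_j+B_j$ are of types $A_i$ and $B_j$, or of free type where plurisubharmonicity has been dropped. They satisfy \eqref{e_hyp} with kernel $Q+\sum_jc_jL_j^*B_jL_j-\bigoplus_ib_iA_i$. Now apply Theorem~\ref{t_main}.

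If $\Gamma_j=0$, replace $\eta_j$ by the constant $\eta_j(0)$. This preserves \eqref{e_hyp}, since a circled psh function is minimal at $0$, and it does not change \eqref{e_conc}. The constant can then be absorbed into $\phi_1$ and the index $j$ removed.
\end{proof}

Hermitian forms are real quadratic forms, and circled measures are centered. So Theorem~\ref{t_gauss} is a transfer principle: for complex linear data, any instance of \eqref{e_hyp}$\Rightarrow$\eqref{e_conc} that is known for convex functions holds for circled psh functions with the same constant.

\subsection{Inverse Brascamp-Lieb and Blaschke-Santal\'o Inequalities}
\begin{cor}\label{c_inv}
Let $Q$ be any Hermitian form on $E$, and let $\phi_i$ be functions of prescribed types. In both statements below, the supremum is over $H_i\succ0$ of those types.
\begin{enumerate}
\item We have
\begin{align}
\prod_iZ(\phi_i)^{b_i}\le Z\Big(Q+\sum_ib_i\phi_i\Big)\sup_{Q+\bigoplus b_iH_i\succ0}\frac{\det(Q+\bigoplus_ib_iH_i)}{\prod_i(\det H_i)^{b_i}}.
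\end{align}
\item If $Q(z)+\sum_ib_i\phi_i(z_i)\ge0$ for all $z$, then
\begin{align}
\prod_iZ(\phi_i)^{b_i}\le\sup_{Q+\bigoplus b_iH_i\succeq0}\ \prod_i(\det H_i)^{-b_i}.
\end{align}
\end{enumerate}
\end{cor}
\begin{proof}
For 1), take $m=1$, $L_1=I$, and $\eta_1=Q+\sum_ib_i\phi_i$ of free type. For 2), take $m=0$.
\end{proof}

Part 1) is the psh counterpart of the theorem of Nakamura and Tsuji \cite{NT1}. With $l=2$, $b_1=b_2=1$, free types and $Q=-2\,{\rm Re}\,z_1^*z_2$, Part 2) is the known functional Blaschke-Santal\'o inequality for circled functions.

\subsection{Intersections and Sums of Pseudoconvex Domains}\label{s_rs}
Let $\omega:=e^{2\pi i/3}$, so that $|\omega|=|1+\omega|=1$.

\begin{thm}\label{t_func}
Let $\phi_1,\phi_2$ be circled psh functions on $\C^n$, and $\eta_1$ a circled psh function on $\C^n\times\C^n$. Let $\eta_2$ be circled and upper semicontinuous on $\C^n$. If
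\begin{align}
\eta_1(x,y)+\eta_2(x+\omega y)\le\phi_1(x)+\phi_2(y),\quad\forall x,y,\label{e_f1}
\end{align}
then
\begin{align}
\gamma(e^{-\phi_1})\,\gamma(e^{-\phi_2})\le\gamma(e^{-\eta_2})\int e^{-\eta_1(x,x)}\dd\gamma(x).\label{e_f2}
\end{align}
\end{thm}
\begin{proof}
By Theorem~\ref{t_gauss} it suffices to consider Hermitian forms $\phi_i=H_i\succeq0$, $\eta_1=N\succeq0$ and $\eta_2=K\succ-I$. Let $N_0$ be the form $x\mapsto N(x,x)$. Setting $y=0$, $x=0$ and $x=y$ in \eqref{e_f1} gives
\begin{align}
K\preceq H_1,\qquad K\preceq H_2,\qquad N_0\preceq H_1+H_2-K.
\end{align}
Put $G:=I+K\succ0$ and $P_i:=H_i-K\succeq0$. Then
\begin{align}
\det(I+N_0)\det(I+K)&\le\det(G+P_1+P_2)\det G\\
&\le\det(G+P_1)\det(G+P_2),\label{e_sub}
\end{align}
where \eqref{e_sub} holds because $\det(G+P_2)/\det G=\det(I+P_2^{1/2}G^{-1}P_2^{1/2})$ is nonincreasing in $G$. Since $G+P_i=I+H_i$, this is \eqref{e_f2}.
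\end{proof}

The choice $\eta_2=0$, $\eta_1=\phi_1(x)+\phi_2(y)$ gives the correlation inequality used in Remark~\ref{r_even}.

\begin{rem}
Integrating $\eta_1$ on the diagonal is a device from \cite{MNT}, where both $\eta_1$ and $\eta_2$ are convex. The phase $\omega$ is what lets us drop every convexity assumption on $\eta_2$. With $\omega=1$, the Gaussian inequality would fail for $n=1$, $H_1=H_2=0$ and small negative $K$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t_rs}]
The Minkowski functional $p_K$ of a balanced domain $K$ is circled and upper semicontinuous, and $K=\{p_K<1\}$. The domain is pseudoconvex if and only if $\log p_K$ is psh \cite{JP}. Put $\ell_K:=\max(\log p_K,0)$. The set $K+L$ is a balanced domain, and $p_{K+L}(x+\omega y)\le\max\{p_K(x),p_L(y)\}$. Hence \eqref{e_f1} holds for
\begin{align}
\phi_1=2k\ell_K,\quad\phi_2=2k\ell_L,\quad\eta_1(x,y)=k\ell_K(x)+k\ell_L(y),\quad\eta_2=k\ell_{K+L}.
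\end{align}
As $k\to\infty$, $e^{-k\ell_K}$ decreases to the indicator of $\{p_K\le1\}$, and likewise for the other domains. The set $\{p_K=1\}$ is null, because it meets each ray at most once. Thus \eqref{e_f2} gives \eqref{e_rs}.

For \eqref{e_rsl}, apply \eqref{e_rs} to $\epsilon K$ and $\epsilon L$, and use $\pi^n\epsilon^{-2n}\gamma(\epsilon K)\uparrow|K|$ as $\epsilon\downarrow0$.
\end{proof}

Equality holds in \eqref{e_rs} when $K=K_0\times\C^{n-k}$ and $L=\C^k\times L_0$.

\subsection{An Information-Theoretic Interpretation}
The representation \eqref{e_rep} shows that one random covariance matrix accounts, through the Gaussian formulas, for both the covariance and the differential entropy $h$ of a circled density.

\begin{cor}
Let $\phi$ and $\psi$ be as in Proposition~\ref{p_ma}, Part 1), with $F=W=\C^n$. Let $X$ have density proportional to $e^{-\phi}$, and put $T:=\psi''(X)^{-1}$. Then
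\begin{align}
T\preceq A^{-1},\qquad\EE[XX^*]=\EE[T],\qquad h(X)=\EE[\log\det(\pi eT)].
\end{align}
\end{cor}
\begin{proof}
By \eqref{e_ma}, the density of $X$ is \eqref{e_rep}. Apply \eqref{e_dh} to $\psi+tv$, where $v$ is a Hermitian form, and differentiate at $t=0$. This gives $\EE[v(X)]=\EE[\Tr(Tv)]$. Doing the same with $(1+t)\psi$ gives $\EE[\cE\psi(X)]=n$. The entropy formula follows by taking logarithms in \eqref{e_rep}.
\end{proof}

The matrix $T$ is a complex analogue of the Stein kernel that Fathi \cite{Fathi} obtained from moment maps.

\section{Discussion}
Gaussian optimality in the forward-reverse inequality is usually deduced from tensorization and rotation invariance. For circled functions it follows instead from a pointwise comparison, and the class of functions need not be stable under conditioning or convolution.

The circle symmetry is essential for the mass identity \eqref{e_dh}. Our argument therefore does not give Theorem~\ref{t_mnt} on real spaces, or for functions that are only centered. We have also not determined the cases of equality, which are lost in the approximation of Appendix~\ref{a_reg}.

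\appendices
\section{Existence of the Potentials in Proposition~\ref{p_ma}}\label{a_exist}
Fix $A$ with $0\prec A\preceq q/2$, and let $\alpha$ be its least eigenvalue. For now we do not assume that $\phi-A$ is psh. Write $\cC:=\cC(A,\beta)$ and $n:=\dim F$. Note that $q\in\cC$.

\subsection{Two Operators}
Let $\xi$ be a standard complex Gaussian vector in $F$, and let $0<h<1/2$. For $\psi\in\cC$ and $\sigma\in GL(F)$, define
\begin{align}
\Phi(z,\sigma)&:=\EE[\psi(z+\sqrt h\,\sigma\xi)]-h\log|\det\sigma|^2-hn,\\
\cT\psi(z)&:=\inf_{\sigma}\Phi(z,\sigma).
\end{align}
The function $\Phi$ is continuous and depends on $\sigma$ only through $M=\sigma\sigma^*$. The operator $\cT$ is monotone and commutes with adding constants. For a Hermitian form $H\succ0$,
\begin{align}
\cT H=H+h\log{\det}_FH,\label{e_TH}
\end{align}
and the infimum is attained at $M=(H|_F)^{-1}$. By \eqref{e_mean} and comparison with $M=I/\beta$, for $\psi\in\cC$ the infimum can be restricted to the compact convex set
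\begin{align}
\cK:=\{M\succ0\colon\alpha\Tr M-\log\det M-n\le n\log\beta\}.
\end{align}
This set does not depend on $h$, $z$ or $\psi$. It contains $(H|_F)^{-1}$ whenever $A\preceq H\preceq\beta I$.

\begin{lem}\label{l_T}
$\cT$ maps $\cC$ into $\cC$.
\end{lem}
\begin{proof}
The function $\cT\psi$ is circled, and it is continuous because $\cK$ is compact. Each $\beta|\cdot|^2-\Phi(\cdot,\sigma)$ is psh. Hence so is their continuous supremum $\beta|\cdot|^2-\cT\psi$.

For the lower bound, observe that
\begin{align}
\Phi(z,\sigma)-A(z)=\EE[(\psi-A)(z+\sqrt h\,\sigma\xi)]+h\,\EE[A(\sigma\xi)]-h\log|\det\sigma|^2-hn
\end{align}
is psh jointly in $(z,\sigma)$, since $\log|\det\sigma|$ is pluriharmonic on $GL(F)$. Fix $z_0,v\in W$ and $\epsilon>0$. By continuity there is a step function $M(\zeta)\in\cK$ on the unit circle that attains $\cT\psi(z_0+\zeta v)$ to within $\epsilon$. Its Fej\'er means $M_k$ are trigonometric polynomials with values in $\cK$, and they converge to $M$ except at finitely many points.

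The matrix Fej\'er-Riesz theorem \cite{Ros} states that a trigonometric polynomial with positive definite values equals $\sigma\sigma^*$ on the circle, for a matrix polynomial $\sigma$ that is invertible on the closed disc. Factor $M_k=\sigma_k\sigma_k^*$ in this way. With $\oint$ denoting the average over $|\zeta|=1$,
\begin{align}
(\cT\psi-A)(z_0)&\le\Phi(z_0,\sigma_k(0))-A(z_0)\\
&\le\oint\big[\Phi(z_0+\zeta v,\sigma_k(\zeta))-A(z_0+\zeta v)\big].
\end{align}
Letting $k\to\infty$ and then $\epsilon\to0$ gives the sub-mean value inequality for $\cT\psi-A$.
\end{proof}

Next let $f$ be continuous and circled, with $\beta|\cdot|^2-f$ psh and $f-q$ bounded. Define the envelope
\begin{align}
\cP f:=\sup\{v\colon v\le f,\ v-A\text{ is psh}\}.
\end{align}
The operator $\cP$ is monotone, commutes with adding constants, and fixes members of $\cC$.

We claim that $\cP f\in\cC$. The upper semicontinuous regularization of $\cP f$ is a competitor, so $\cP f-A$ is psh. It is clearly circled. For each $w$, the function $z\mapsto\oint\cP f(z+\zeta w)-\beta|w|^2$ is also a competitor, so it is at most $\cP f$. Thus $(\cP f)''\preceq\beta I$ in the sense of distributions. A psh function with bounded Laplacian is continuous, and the claim follows.

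\subsection{A Discrete Equation}
Let $\theta:=1-(1-h^2)(1-h)$, so that $h\le\theta\le2h$ and $\theta/h\to1$. Define
\begin{align}
f_\psi(z):=\theta\phi(z)+(1-h^2)(\cT\psi)(\sqrt{1-h}\,z).
\end{align}
By Lemma~\ref{l_T} and \eqref{e_TH}, $\psi\mapsto\cP f_\psi$ maps the complete metric space $\{\psi\in\cC\colon\|\psi-q\|_\infty<\infty\}$ into itself. It is a contraction with ratio $1-h^2$ in the sup distance. Below, $C$ denotes constants that depend only on $\phi$ and $F$.

Since $\|\cP f_q-q\|_\infty\le Ch$, the fixed point $\bar\psi$ satisfies $\|\bar\psi-q\|_\infty\le C/h$. Put $\psi_h:=\bar\psi-\bar\psi(0)$, $\lambda_h:=h\bar\psi(0)$ and $f_h:=f_{\psi_h}$. Then
\begin{align}
\psi_h+h\lambda_h=\cP f_h,\qquad|\lambda_h|\le C,\qquad0\le\psi_h\le\beta|\cdot|^2.\label{e_fix}
\end{align}
If $\phi-A$ is psh, then $f_h\in\cC$ by Lemma~\ref{l_T}, and so $\cP f_h=f_h$.

To bound $\psi_h$ from below, let $\mu:=\max(q/2-\psi_h)\ge0$. The maximum is attained at some $z^\star$, because $\psi_h-q$ is bounded. From $\psi_h\ge q/2-\mu$, $\phi\ge q-C$ and \eqref{e_TH} we get
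\begin{align}
f_h\ge\tfrac{1+\theta}2\,q-\mu-Ch.
\end{align}
The right side is a competitor in the definition of $\cP f_h$. Evaluating \eqref{e_fix} at $z^\star$ therefore gives $\theta q(z^\star)\le Ch$. Hence $\mu\le q(z^\star)/2\le C$.

By Lemma~\ref{l_basic}, along a sequence $h\to0$ we have $\lambda_h\to\lambda$ and $\psi_h\to\psi\in\cC$ locally uniformly. The limit satisfies \eqref{e_growth} and $|\lambda|\le C$.

\subsection{Passage to the Limit}
\begin{lem}\label{l_lim}
Let $\psi$ have a second order Taylor expansion at $z_0$, and let $H:=\psi''(z_0)$. Then
\begin{align}
\log{\det}_FH\ge\cE\psi(z_0)-\phi(z_0)+\lambda.\label{e_ineq}
\end{align}
Equality holds if $\phi-A$ is psh, or if $H\succ A$.
\end{lem}
\begin{proof}
We use the standard argument for monotone schemes \cite{BS}. Let $P$ be the Taylor polynomial, fix $\epsilon>0$, and put
\begin{align}
\tau_\pm:=P\pm\epsilon|z-z_0|^2\pm\Lambda|z-z_0|^4,
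\end{align}
with $\Lambda$ so large that $\tau_-<\psi<\tau_+$ away from $z_0$. By \eqref{e_fix}, $\psi_h-\tau_+$ has a global maximum at a point $z_h^+\to z_0$, and $\psi_h-\tau_-$ has a global minimum at a point $z_h^-\to z_0$. Uniformly for $M\in\cK$, Taylor's formula gives
\begin{align}
\EE[\tau_\pm(\sqrt{1-h}\,z_h^\pm+\sqrt h\,\sigma\xi)]=\tau_\pm(z_h^\pm)+h\big[\Tr(M(H|_F\pm\epsilon I))-\cE\psi(z_0)\big]+o(h).
\end{align}
Write $\Delta:=\log\det_FH-\cE\psi(z_0)+\phi(z_0)$. Bound $\psi_h$ by $\tau_\pm$ plus a constant inside $\cT$, and minimize over $\cK$. This yields
\begin{align}
(f_h-\psi_h)(z_h^+)&\le h[\Delta+O(\epsilon)]+o(h),\label{e_up}\\
(f_h-\psi_h)(z_h^-)&\ge h[\Delta-O(\epsilon)]+o(h).\label{e_low}
\end{align}
Since $f_h-\psi_h\ge h\lambda_h$ everywhere, \eqref{e_up} gives $\lambda\le\Delta$, which is \eqref{e_ineq}. The reverse inequality follows from \eqref{e_low} once we know that $\cP f_h=f_h$ at $z_h^-$. This is clear if $\phi-A$ is psh.

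Suppose instead that $H\succ A$. For small $\epsilon$ and $h$, the function $\tau_--A$ is strictly psh near $z_h^-$. For a suitable constant $c$, the function $\tau_-+c$ touches $\cP f_h$ from below at $z_h^-$. Assume that $\cP f_h<f_h$ at that point. On the ball $|z-z_h^-|<\varrho$, replace $\cP f_h$ by
\begin{align}
\max\left\{\cP f_h,\ \tau_-+c+\kappa\left(\varrho^2/2-|z-z_h^-|^2\right)\right\}.
\end{align}
For small $\kappa,\varrho>0$ this agrees with $\cP f_h$ near the boundary of the ball and is a competitor. It exceeds $\cP f_h$ at $z_h^-$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_ma}]
\begin{enumerate}
\item Lemma~\ref{l_lim} gives \eqref{e_ma} almost everywhere on $W$. It remains to identify $\lambda$. The values of $\cT\psi_h$ on $F$ depend only on $\psi_h|_F$. So the restrictions $\psi_h|_F$ solve the discrete equation $\psi_h+h\lambda_h=f_h$ on the space $F$. The proof of Lemma~\ref{l_lim}, carried out on $F$, shows that $\psi|_F$ satisfies \eqref{e_ma} almost everywhere on $F$. Lemma~\ref{l_dh} on $F$ then gives $e^\lambda Z_F(\phi)=1$.

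\item Take $A=\alpha I$. By \eqref{e_ineq}, $\cE\psi\ge0$ and $|\lambda|\le C$, we have $\det\psi''\ge c_R>0$ almost everywhere on $\{|z|\le R\}$, where $c_R$ does not depend on $\alpha$. Thus $\psi''\succeq c_R\beta^{1-n}I$ there. If $\alpha<c_R\beta^{1-n}$, Lemma~\ref{l_lim} gives \eqref{e_ma} almost everywhere on that ball. Lemma~\ref{l_dh} now yields
\begin{align}
1-(\beta/\pi)^n\int_{|z|>R}e^{-\cE\psi}\le e^\lambda Z(\phi)\le1.\label{e_lam}
\end{align}
By \eqref{e_growth} and Lemma~\ref{l_basic}, Part 3), with a small fixed $s$, we have $\cE\psi\ge c'|z|^2-C'$ with $c'>0$ and $C'$ independent of $\alpha$. So after enlarging $R$, \eqref{e_lam} gives $|\lambda+\log Z(\phi)|\le\delta$.\qedhere
\end{enumerate}
\end{proof}

\section{Reduction to Regular Functions in Theorem~\ref{t_main}}\label{a_reg}
We may assume that every $Z_{F_j}(\eta_j)$ is finite. Then each $\eta_j$ is locally integrable. Indeed, it is either psh and not identically $-\infty$, or it is locally bounded above with $e^{-\eta_j}$ integrable. In this appendix we write $A_i=0$ or $B_j=0$ for a free type.

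\emph{Step 1: smoothing.} Replace $\phi_i$ by $\max(\phi_i,A_i-k)$. This preserves \eqref{e_hyp} and the types, and $Z(\phi_i)$ is recovered as $k\to\infty$ by monotone convergence. So all functions may be taken to be locally integrable.

Let $V$ be a random vector in $E$ with a smooth, radial, compactly supported density. Replace $\phi_i$ by $\EE[\phi_i(\cdot+\epsilon V_i)]$ and $\eta_j$ by $\EE[\eta_j(\cdot+\epsilon L_jV)]$. The new functions are smooth and of the same types. They satisfy \eqref{e_hyp} after the constant $\epsilon^2\EE[Q(V)]/b_1$ is added to $\phi_1$.

The numbers $Z_{F_j}(\eta_j)$ do not increase. For a free type this is Jensen's inequality, and otherwise it is the sub-mean value inequality. By upper semicontinuity and Fatou's lemma, the lower limit of each new $Z(\phi_i)$ as $\epsilon\to0$ is at least the old one. So it suffices to treat smooth functions.

\emph{Step 2: strict types.} Add $\epsilon|\cdot|^2$ to each $\eta_j$ and $C\epsilon|\cdot|^2$ to each $\phi_i$, with $C$ so large that \eqref{e_hyp} persists. The types that are not free become $B_j+\epsilon I$ and $A_i+C\epsilon I$, and this does not increase $D_{\rm G}$. The numbers $Z_{F_j}(\eta_j)$ do not increase, and $Z(\phi_i)$ is recovered as $\epsilon\to0$. So we may assume that those types are positive definite.

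\emph{Step 3: modification at infinity.} Fix a smooth convex function ${\rm m}(s,t)\ge\max(s,t)$ that is nondecreasing in each variable and equals $\max(s,t)$ when $|s-t|\ge1$. Given a smooth circled $\varphi$ and $\rho>0$, put
\begin{align}
a:=\min_{|z|\le2\rho}\varphi(z)-1,\qquad g(z):=a+N(|z|^2-\rho^2).
\end{align}
For $N$ large we have $g>\varphi+1$ near the sphere $|z|=2\rho$. Define $G_{\rho,N}\varphi$ to be ${\rm m}(\varphi,g)$ on $|z|\le2\rho$ and $g$ outside. This function is regular, and it is psh if $\varphi$ is. Moreover,
\begin{align}
G_{\rho,N}\varphi&=\varphi\quad\text{on }|z|\le\rho,\label{e_g1}\\
G_{\rho,N}\varphi&\ge\varphi\quad\text{on }|z|\le2\rho,\label{e_g2}\\
G_{\rho,N}\varphi&\ge a+N(|z|^2-\rho^2)_+\quad\text{everywhere}.\label{e_g3}
\end{align}
Fix $r>0$. Choose $\rho$ such that $|L_jz|\le\rho$ for all $j$ whenever $\max_i|z_i|\le2r$. Put
\begin{align}
\tilde\eta_j:=B_j+G_{\rho,N}(\eta_j-B_j),\qquad\tilde\phi_i:=A_i+G_{r,N'}(\phi_i-A_i),
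\end{align}
where $N$ is large, and $N'$ is then taken large depending on $N$. These functions are regular and of the prescribed types. They satisfy \eqref{e_hyp}, as we check in two cases:
\begin{itemize}
\item If $\max_i|z_i|\le2r$, this follows from \eqref{e_g1} for the $\tilde\eta_j$ and \eqref{e_g2} for the $\tilde\phi_i$.
\item Otherwise, \eqref{e_g3} gives $\sum_ib_i\tilde\phi_i(z_i)\ge cN'|z|^2-C$, while $\sum_jc_j\tilde\eta_j(L_jz)-Q(z)\le C(1+|z|^2)$. Here $c>0$ and $C$ do not depend on $N'$, and $|z|>2r$. So \eqref{e_hyp} holds for large $N'$.
\end{itemize}
The associated forms are $q^j=B_j+NI$ and $q_i=A_i+N'I$. The bounds $\beta_j$ on $\tilde\eta_j''$ do not depend on $N'$. So the remaining assumptions of Section~\ref{s_opt}, including the positivity of \eqref{e_coer}, hold for large $N$ and $N'$.

Finally, by \eqref{e_g1} and \eqref{e_g3},
\begin{align}
Z(\tilde\phi_i)\ge\pi^{-\dim E_i}\int_{|z_i|\le r}e^{-\phi_i},\qquad\limsup_{N\to\infty}Z_{F_j}(\tilde\eta_j)\le Z_{F_j}(\eta_j).
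\end{align}
Apply \eqref{e_main} to $\tilde\phi_i,\tilde\eta_j$, let $N\to\infty$, and then let $r\to\infty$. This gives \eqref{e_main} for $\phi_i,\eta_j$.

\end{document}
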